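\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\Lp}{\mathsf L}
\newcommand{\Hp}{\mathsf H}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\imag}{Im}

\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lemma}[thm]{LEMMA}
\newtheorem{cl}[thm]{COROLLARY}
\newtheorem{assumptions}[thm]{ASSUMPTIONS}
\theoremstyle{remark}
\newtheorem{remarks}[thm]{REMARKS}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the entropy formula for massless Dirac fermions]{A short proof of the trace formula for the entanglement entropy of massless Dirac fermions in dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

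\begin{abstract}
Ferro, Pfeiffer and Spitzer extended the Casini--Huerta formula for the mutual information of two intervals to a class of non-smooth test functions that contains all R\'enyi entropies. We give a short, self-contained proof of their theorem. A fractional linear function of the localized ground-state projection is that same operator conjugated by a phase, which gives the formula for resolvents. One absolutely convergent integral of resolvents then gives both the trace-class property and the formula in general. Neither Widom's trace formula nor Sobolev's inequality is needed, and the intervals may be replaced by Borel sets.
\end{abstract}

\maketitle

\section{Introduction}

The ground state of free massless Dirac fermions on the line is determined by the projection $P\coloneqq 1_{\R^+}(-\ii\,\dd/\dd x)$ on $\Lp^2(\R)$. The range of $P$ is the Hardy space $\Hp^2$ of the upper half-plane $\Pi_+$, and its kernel, read as a principal value, is
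\begin{equation}\label{kernel}
P(x,x')=\frac12\,\delta(x-x')+\frac{\ii}{2\pi}\,\frac1{x-x'}\,.
\end{equation}
We identify bounded functions on $\R$ with multiplication operators. The part of the state that lives in a Borel set $\Lambda\subset\R$ is described by $P(\Lambda)\coloneqq 1_\Lambda P1_\Lambda$, whose spectrum lies in $[0,1]$. For disjoint sets $\Lambda_1,\Lambda_2$ and a test function $f$, put
\[
\Delta(\Lambda_1,\Lambda_2;f)\coloneqq f\big(P(\Lambda_1)\big)+f\big(P(\Lambda_2)\big)-f\big(P(\Lambda_1\cup\Lambda_2)\big)\,.
\]
The main examples are the R\'enyi entropy functions $h_\alpha$, $\alpha>0$, which vanish outside $(0,1)$ and are given there by
\[
h_\alpha(t)\coloneqq\frac{\ln[t^\alpha+(1-t)^\alpha]}{1-\alpha}\quad(\alpha\ne1)\,,\qquad h_1(t)\coloneqq-t\ln t-(1-t)\ln(1-t)\,.
\]
The trace of $\Delta(\Lambda_1,\Lambda_2;h_\alpha)$ is the R\'enyi mutual information, or entanglement entropy, of the two sets.

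For unions of intervals, Casini, Fosco and Huerta \cite{CFH05} found this quantity by the replica method. Casini and Huerta \cite{CH09} derived the case $\alpha=1$ from the explicit resolvent of $P(\Lambda)$, and Longo and Xu \cite{LX18} made that derivation rigorous. Blanco et al.\ \cite{Blanco22} computed R\'enyi entropies from the resolvent, using a cutoff. A theorem for all $\alpha>0$, and for much more general $f$, is due to Ferro, Pfeiffer and Spitzer \cite{FPS}. They obtain the trace-class property from an inequality of Sobolev \cite{Sobolev17}. To evaluate the trace, they smooth both $f$ and the indicator functions, pass to Wiener--Hopf operators, apply a trace formula of Widom \cite{Widom82}, and remove the two regularizations.

Our proof of their theorem returns to resolvents and involves no regularization. It shows that the trace formula holds for $f(t)=(t-z)^{-1}$, that the corresponding trace norm is $O(|\imag z|^{-1-\sigma})$ for every $\sigma\in(0,1)$, and that each admissible $f$ is a superposition of such functions with a density that is integrable against this bound. From outside we use only textbook facts on singular values and Hardy spaces, recalled where they are needed. The origin of the ideas is discussed in Section~\ref{sec:discussion}.

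The answer involves the linear functional
\begin{equation}\label{U}
U(0,1;f)\coloneqq\int_0^1\dd t\,\frac{f(t)-(1-t)f(0)-tf(1)}{t(1-t)}\,,
\end{equation}
which vanishes on constants. The test functions are those of \cite[Assumptions 1.1]{FPS}, except that we do not restrict the location of the singular points or of the supports.

\begin{assumptions}\label{assump}
The function $f\colon\R\to\C$ satisfies $f(0)=0$ and is a finite sum of continuous, compactly supported functions $f_i$. Each $f_i$ is twice continuously differentiable away from one point $x_i$, and for some $\gamma\in(0,1]$ and $C<\infty$,
\[
|f_i^{(k)}(x)|\le C\,|x-x_i|^{\gamma-k}\,,\qquad x\ne x_i\,,\quad k=0,1,2\,.
\]
\end{assumptions}

\begin{thm}[{\cite[Theorem 1.3]{FPS}}]\label{main}
Let $I_1=(a_1,b_1)$ and $I_2=(a_2,b_2)$ have disjoint closures, let $I_1$ be bounded, and let $f$ satisfy Assumptions~\ref{assump}. Then $\Delta(I_1,I_2;f)$ is trace class and
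\[
\tr\Delta(I_1,I_2;f)=\frac{U(0,1;f)}{2\pi^2}\,\ln\Big[\frac{(a_2-a_1)(b_2-b_1)}{(a_2-b_1)(b_2-a_1)}\Big]\,.
\]
If $I_2$ is unbounded, the right-hand side is understood as a limit.
\end{thm}

The logarithm equals $\int_{I_1}\dd x\int_{I_2}\dd x'\,(x-x')^{-2}$. So Theorem~\ref{main} is a special case of the next statement, which takes no more work and is proved in Section~\ref{sec:trace}.

\begin{thm}\label{general}
Let $\Lambda_1,\Lambda_2\subset\R$ be Borel sets at positive distance, let $\Lambda_1$ be bounded, and let $f$ satisfy Assumptions~\ref{assump}. Then $\Delta(\Lambda_1,\Lambda_2;f)$ is trace class and
\[
\tr\Delta(\Lambda_1,\Lambda_2;f)=\Gamma\,U(0,1;f)\,,\qquad\text{where}\quad
\Gamma\coloneqq\frac1{2\pi^2}\int_{\Lambda_1}\dd x\int_{\Lambda_2}\frac{\dd x'}{(x-x')^2}\,.
\]
\end{thm}

This also contains the formula for finitely many separated intervals in \cite[Theorem 1.5]{FPS}. For the entropies it gives the following.

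\begin{cl}
For $\Lambda_1,\Lambda_2$ as in Theorem~\ref{general} and every $\alpha>0$,
\[
\tr\Delta(\Lambda_1,\Lambda_2;h_\alpha)=\frac{1+\alpha}{12\alpha}\int_{\Lambda_1}\dd x\int_{\Lambda_2}\frac{\dd x'}{(x-x')^2}\,.
\]
\end{cl}

\begin{proof}
A smooth partition of unity shows that $h_\alpha$ satisfies Assumptions~\ref{assump} with singular points $0,1$ and any $\gamma<\min\{\alpha,1\}$. The value $U(0,1;h_\alpha)=\pi^2(1+\alpha)/(6\alpha)$ is known, see \cite{Blanco22,FPS}.
\end{proof}

\section{Trace-class properties}

Fix $\Lambda_1,\Lambda_2$ as in Theorem~\ref{general}. As in \cite{FPS}, let
\[
Q_j\coloneqq1_{\Lambda_j}\,,\qquad A\coloneqq P(\Lambda_1)+P(\Lambda_2)\,,\qquad B\coloneqq P(\Lambda_1\cup\Lambda_2)\,.
\]
The two summands of $A$ act on orthogonal subspaces. Hence $0\le A,B\le1$, and $\Delta(\Lambda_1,\Lambda_2;f)=f(A)-f(B)$ whenever $f(0)=0$. We have to show that this difference is trace class and that
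\begin{equation}\label{goal}
\tr\big[f(A)-f(B)\big]=\Gamma\,U(0,1;f)\,.
\end{equation}
Both sides of \eqref{goal} are linear in $f$ and vanish on constants, so it is meaningful to consider this identity also when $f(0)\neq0$.

We write $s_n(S)$ for the singular values of a compact operator $S$, in decreasing order, and $\|S\|_{\mathcal S_1}=\sum_ns_n(S)$ for its trace norm. Recall that $s_{k+1}(S)\le\|S-F\|$ if $F$ has rank at most $k$, and that $s_n(RSR')\le\|R\|\,\|R'\|\,s_n(S)$; see \cite[Chapter 1]{Simon}. The value of the constant $C$ may vary.

\subsection{Resolvents}

Let $r_z(t)\coloneqq(t-z)^{-1}$. For $z\in\C\setminus[0,1]$,
\begin{equation}\label{resolvent}
r_z(A)-r_z(B)=r_z(A)\,(B-A)\,r_z(B)\,.
\end{equation}

\begin{lemma}\label{lem:bound}
The operator $B-A$ is trace class. For every $\sigma\in(0,1)$ there is a constant $C_\sigma$ such that
\[
\|r_z(A)-r_z(B)\|_{\mathcal S_1}\le C_\sigma\,|\imag z|^{-1-\sigma}\,,\qquad z\in\C\setminus\R\,.
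\]
\end{lemma}

\begin{proof}
Let $d$ be the distance between the two sets. Cut $\Lambda_1$ into finitely many, say $N$, Borel pieces of diameter at most $d/2$. For a piece $E$ and a point $c\in E$,
\[
\frac1{x'-x}=\sum_{n\ge0}\frac{(x-c)^n}{(x'-c)^{n+1}}\,,\qquad x\in E\,,\ x'\in\Lambda_2\,.
\]
The $n$th term is the kernel of a rank-one operator from $\Lp^2(\Lambda_2)$ to $\Lp^2(E)$, of norm at most $(d/2)^{n+1/2}\cdot\sqrt2\,d^{-n-1/2}=2^{-n}$. By \eqref{kernel}, the terms with $n<k$ therefore approximate $B-A=Q_1PQ_2+(Q_1PQ_2)^*$ to within $C2^{-k}$ by an operator of rank at most $2Nk$. So $s_n(B-A)$ decays exponentially in $n$. With $y=|\imag z|$, the bound $\|r_z(A)\|,\|r_z(B)\|\le1/y$ and \eqref{resolvent} give
\[
s_n\big(r_z(A)-r_z(B)\big)\le\min\big\{2y^{-1},\,s_n(B-A)\,y^{-2}\big\}\le2\,s_n(B-A)^\sigma\,y^{-1-\sigma}\,.
\]
Now sum over $n$.
\end{proof}

\subsection{Test functions as integrals of resolvents}

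For $z=x+\ii y\in\Pi_+$, consider the Poisson kernel
\begin{equation}\label{poisson}
p_z(t)\coloneqq\frac1\pi\,\frac{y}{(t-x)^2+y^2}=\frac{r_z(t)-r_{\bar z}(t)}{2\pi\ii}\,.
\end{equation}
Since $0<p_z\le y^{-1}$ and $|p_z'|\le y^{-2}$, we have for $\sigma\in(0,1)$
\begin{equation}\label{holder}
|p_z(t)-p_z(t')|\le|t-t'|^\sigma\,y^{-1-\sigma}\,,\qquad t,t'\in\R\,.
\end{equation}

\begin{lemma}\label{lem:rep}
Let $f$ satisfy Assumptions~\ref{assump} and set $g(z)\coloneqq f'(x-y)-f'(x+y)$. Then there is a $\sigma\in(0,1)$ with
\begin{equation}\label{weight}
\int_{\Pi_+}\dd x\,\dd y\,|g(z)|\,y^{-1-\sigma}<\infty\,,
\end{equation}
and
\begin{equation}\label{rep}
f(t)=\int_{\Pi_+}\dd x\,\dd y\,g(z)\big[p_z(t)-p_z(0)\big]\,,\qquad t\in\R\,.
\end{equation}
\end{lemma}

\begin{proof}
The function $f$ is absolutely continuous with $f'\in\Lp^1(\R)$. Because the supports are compact, we may lower $\gamma$ and assume $\gamma<1$. For a summand $f_i$, translated so that $x_i=0$, we use the bound on $f_i'$ where $|x|\le2y$ and the bound on $f_i''$ elsewhere:
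\[
\int_\R\dd x\,|f_i'(x-y)-f_i'(x+y)|\le C\int_{|x|\le3y}\dd x\,|x|^{\gamma-1}+Cy\int_{|x|>2y}\dd x\,|x|^{\gamma-2}\le Cy^\gamma\,.
\]
Thus $\int_\R\dd x\,|g(z)|\le\min\{Cy^\gamma,2\|f'\|_{\Lp^1}\}$, which gives \eqref{weight} for $0<\sigma<\gamma$.

Next, shifting $x$ by $\pm y$ in the two terms of $g$ yields
\[
\int_\R\dd x\,g(z)\,p_z(t)=\int_\R\dd x\,f'(x)\,q(t-x,y)\,,
\]
where
\[
q(s,y)\coloneqq\frac1\pi\Big[\frac y{(s-y)^2+y^2}-\frac y{(s+y)^2+y^2}\Big]=\frac{4sy^2}{\pi(s^4+4y^4)}\,.
\]
The function $q(s,\cdot)$ has the sign of $s$, and the substitution $y=|s|v/\sqrt2$ shows that
\[
\int_0^\infty\dd y\,q(s,y)=\sgn(s)\,\frac{\sqrt2}\pi\int_0^\infty\frac{v^2\,\dd v}{1+v^4}=\frac12\sgn(s)\,.
\]
So Fubini's theorem applies, and
\[
\int_0^\infty\dd y\int_\R\dd x\,g(z)\,p_z(t)=\frac12\int_\R\dd x\,f'(x)\sgn(t-x)=f(t)\,.
\]
Subtracting the case $t=0$ gives \eqref{rep}. That integral converges absolutely by \eqref{holder} and \eqref{weight}.
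\end{proof}

\section{Computation of the trace}\label{sec:trace}

\subsection{Fractional linear test functions}

We use three standard facts \cite[Chapters I and II]{Garnett}. A bounded analytic function on $\Pi_+$ has boundary values almost everywhere. Multiplication by these boundary values maps $\Hp^2$ into itself. The Poisson integral of a bounded function has that function as its boundary value almost everywhere.

Fix $\kappa\in\R$. For a Borel set $\Lambda$, define
\[
w_\Lambda(z)\coloneqq\exp\Big[\frac{\ii\kappa}{2\pi}\int_\Lambda\dd s\,\Big(\frac1{s-z}-\frac s{1+s^2}\Big)\Big]\,,\qquad z\in\Pi_+\,.
\]
Then $|w_\Lambda(z)|=\exp\big[-\frac\kappa2\int_\Lambda\dd s\,p_z(s)\big]$. Hence $w_\Lambda$ and $1/w_\Lambda$ are bounded and analytic, and on the real line
\begin{equation}\label{outer}
w_\Lambda\Hp^2=\Hp^2\,,\qquad|w_\Lambda|=\exp\big(-\tfrac\kappa2\,1_\Lambda\big)\,.
\end{equation}
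Let $u_\Lambda\coloneqq w_\Lambda/|w_\Lambda|$ be the phase of the boundary value. For a bounded interval $(a,b)$ it is a constant multiple of $|(x-b)/(x-a)|^{\ii\kappa/2\pi}$. It is clear from the definition that $u_{\Lambda_1\cup\Lambda_2}=u_{\Lambda_1}u_{\Lambda_2}$, and that $u_\Lambda$ is smooth off $\overline\Lambda$, with
\begin{equation}\label{phase}
\frac{u_\Lambda'(x)}{u_\Lambda(x)}=\frac{\ii\kappa}{2\pi}\int_\Lambda\frac{\dd s}{(x-s)^2}\,,\qquad x\in\R\setminus\overline\Lambda\,.
\end{equation}

\begin{lemma}\label{lem:conj}
Let $m_\kappa(t)\coloneqq\ee^\kappa t/\big(1+(\ee^\kappa-1)t\big)$. For every Borel set $\Lambda$,
\[
m_\kappa\big(P(\Lambda)\big)=u_\Lambda\,P(\Lambda)\,u_\Lambda^*\,.
\]
\end{lemma}

\begin{proof}
Write $Q=1_\Lambda$, $c=\ee^{\kappa/2}$ and $M=|w_\Lambda|^{-1}=cQ+(1-Q)$. By \eqref{outer}, $u_\Lambda\Hp^2=M\Hp^2$. So $P'\coloneqq u_\Lambda Pu_\Lambda^*$ is the orthogonal projection onto $M\Hp^2$, and its null space is $M^{-1}(\Hp^2)^\perp$. This means that $P'MP=MP$ and $P'M^{-1}(1-P)=0$. Adding these equations and using $M-M^{-1}=(c-c^{-1})Q$, we get
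\[
P'\big[M^{-1}+(c-c^{-1})QP\big]=MP\,.
\]
Multiply by $cQ$ on the left and by $Q$ on the right:
\[
QP'Q\,\big[1+(c^2-1)P(\Lambda)\big]=c^2P(\Lambda)\,.
\]
The bracket is invertible since $0\le P(\Lambda)\le1$, and $QP'Q=u_\Lambda P(\Lambda)u_\Lambda^*$.
\end{proof}

In the next proof we use the familiar rule that a trace-class operator $S$ on $\Lp^2(\Lambda)$, whose kernel $k$ is continuous on $\overline\Lambda\times\overline\Lambda$ and integrable along the diagonal, has trace $\int_\Lambda\dd x\,k(x,x)$.\footnote{See \cite{Brislawn} for a general theory; here is a direct argument. For bounded $\Lambda$, let $E_n$ project onto the span of the functions $1_{\Lambda\cap J}$, where $J$ runs over the dyadic intervals of length $2^{-n}$. Then $E_n\to1$ strongly, so $\tr E_nSE_n\to\tr S$. On the other hand, $\tr E_nSE_n=\sum_J|\Lambda\cap J|^{-1}\iint_{(\Lambda\cap J)^2}k$, with null sets omitted, tends to $\int_\Lambda\dd x\,k(x,x)$ by uniform continuity. For unbounded $\Lambda$, compress $S$ to $\Lambda\cap[-R,R]$ and let $R\to\infty$.}

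\begin{lemma}\label{lem:trace}
The identity \eqref{goal} holds for $f=r_z$, for every $z\in\C\setminus[0,1]$.
\end{lemma}

\begin{proof}
Let $\kappa\ne0$. Then $m_\kappa$ is a constant plus a non-zero multiple of $r_z$, where $z=(1-\ee^\kappa)^{-1}\in\R\setminus[0,1]$. By \eqref{resolvent} and Lemma~\ref{lem:bound}, $m_\kappa(A)-m_\kappa(B)$ is trace class. Since $m_\kappa(0)=0$, Lemma~\ref{lem:conj} gives, with $u_j\coloneqq u_{\Lambda_j}$,
\[
m_\kappa(A)-m_\kappa(B)=u_1P(\Lambda_1)u_1^*+u_2P(\Lambda_2)u_2^*-u_1u_2\,B\,u_2^*u_1^*\,.
\]
The trace of this operator is the sum of the traces of its compressions to $\Lp^2(\Lambda_1)$ and $\Lp^2(\Lambda_2)$. The first compression is $u_1\,Q_1(P-u_2Pu_2^*)Q_1\,u_1^*$, and the outer factors $u_1,u_1^*$ do not affect its trace. By \eqref{kernel}, the operator $Q_1(P-u_2Pu_2^*)Q_1$ has the kernel
\[
k(x,x')=\frac{\ii}{2\pi}\,\frac{1-u_2(x)\overline{u_2(x')}}{x-x'}\,,\qquad x,x'\in\Lambda_1\,.
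\]
As $u_2$ is smooth near $\overline{\Lambda_1}$, this kernel is continuous on $\overline{\Lambda_1}\times\overline{\Lambda_1}$, and by \eqref{phase}
\[
k(x,x)=-\frac{\ii}{2\pi}\,\frac{u_2'(x)}{u_2(x)}=\frac\kappa{4\pi^2}\int_{\Lambda_2}\frac{\dd s}{(x-s)^2}\,.
\]
So the first compression has trace $\kappa\Gamma/2$. With the indices exchanged, the same holds for the second. On the other hand,
\[
U(0,1;m_\kappa)=\int_0^1\dd t\,\frac{\ee^\kappa-1}{1+(\ee^\kappa-1)t}=\kappa\,.
\]
This proves \eqref{goal} for $m_\kappa$, and hence for $r_z$ with any $z\in\R\setminus[0,1]$. For $f=r_z$, both sides of \eqref{goal} are analytic in $z$ on the connected set $\C\setminus[0,1]$: the left-hand side by \eqref{resolvent}, and the right-hand side because $U(0,1;r_z)=\frac1{z(1-z)}\int_0^1\frac{\dd t}{t-z}$. They therefore agree on all of this set.
\end{proof}

\subsection{General test functions}

\begin{proof}[Proof of Theorems~\ref{general} and~\ref{main}]
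Take $g$ and $\sigma$ from Lemma~\ref{lem:rep}. By \eqref{holder} and \eqref{weight}, the integral \eqref{rep} converges absolutely in the supremum norm on $[0,1]$. We may thus substitute $A$ and $B$ for $t$ and subtract:
\[
f(A)-f(B)=\int_{\Pi_+}\dd x\,\dd y\,g(z)\big[p_z(A)-p_z(B)\big]\,.
\]
By \eqref{resolvent}, \eqref{poisson} and Lemma~\ref{lem:bound}, the bracket is a continuous $\mathcal S_1$-valued function of $z$ with trace norm at most $Cy^{-1-\sigma}$. By \eqref{weight}, the integral converges absolutely in trace norm. Hence $f(A)-f(B)$ is trace class, and Lemma~\ref{lem:trace} yields
\[
\tr\big[f(A)-f(B)\big]=\Gamma\int_{\Pi_+}\dd x\,\dd y\,g(z)\,U(0,1;p_z)=\Gamma\,U(0,1;f)\,.
\]
The last step is \eqref{rep} and Fubini's theorem. The latter applies because, by \eqref{holder}, the integrand in \eqref{U} for the function $p_z$ is at most $y^{-1-\sigma}\big(t^{\sigma-1}+(1-t)^{\sigma-1}\big)$ in modulus.
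\end{proof}

\section{Discussion of results}\label{sec:discussion}

\subsection{Relation to earlier work}

The closest precursor of Section~\ref{sec:trace} is the calculation of Casini and Huerta. For a finite union of intervals, Lemma~\ref{lem:conj} is a rewriting of the resolvent formula \cite[(32)]{CH09}, which comes from Muskhelishvili's theory of singular integral equations \cite{Mus53}. Reading off the trace from the diagonal of that kernel is also their idea, and it was justified for $h_1$ in \cite{LX18}. The function $w_\Lambda$ is the classical outer function of Wiener--Hopf factorization. We need the resolvent formula only at real points, where it expresses a unitary equivalence and follows from the short argument with projections given above.

Writing $\Delta$ as $f(A)-f(B)$ and exploiting the decay of the singular values of $B-A$ is taken from \cite{FPS}. Bounding $f(A)-f(B)$ through an integral of resolvents and a fractional-power estimate for their difference is the method behind Sobolev's inequality \cite{Sobolev17}. There the integral is the Helffer--Sj\"ostrand formula \cite{HS89}. Its place is taken here by \eqref{rep}, a reproducing formula of Calder\'on's type \cite{Calderon64} that requires no cutoff functions.

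The simplification comes from letting one integral deliver both the estimate and the value of the trace. The representations of $h_\alpha$ in \cite{CH09,LX18} and \cite[Section 4.1]{FPS} use only real spectral parameters, and they cover only $\alpha\le1$. Analytic continuation carries the trace, a scalar, to complex parameters at no cost. There Lemma~\ref{lem:bound} supplies all the control that is needed, without any explicit kernel.

\subsection{Scope of the argument}

The proof uses only that $f$ is absolutely continuous and compactly supported, that $f(0)=0$, and that \eqref{weight} holds for some $\sigma\in(0,1)$. The last condition says that $f'$ lies in the fractional Sobolev space $\mathsf W^{\sigma,1}(\R)$. Theorem~\ref{general} therefore holds for all such $f$. On the other hand, Lemma~\ref{lem:conj} depends on the range of $P$ being the Hardy space, so the computation of the trace is specific to the massless case.

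\end{document}
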